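\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\calE}{{\cal E}}
\newcommand{\calA}{{\cal A}}

\begin{document}

\title{Drag and deconfinement in holographic large $N$ thermal QCD\\
to all orders in the backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study heavy quarks in type IIB duals of large $N$ thermal QCD without expanding in the fluxes or in the number of flavors. For any smooth static black brane with three-form fluxes, D-branes and anti-branes, and with no symmetry of the internal space, we show that the drag force obeys $F\le\gamma v\sqrt{4\pi g_s\calE}$. Here $\calE$ is the binding energy density of a D3-brane, and the bound is sharp at every velocity. When the internal space is homogeneous, we show that the field equations forbid a confining wall outside the horizon. Quarkonium strings therefore have a maximal length at every temperature at which there is a black hole. For the unflavored cascade we find exact first integrals, which give the drag in terms of the dilaton and prove that the drag coefficient decreases with velocity. They also give the equation of state $(\varepsilon-3p)/(\varepsilon+p)=3g_sM^2/(4\pi N_h)$, where $N_h$ is the number of colors at the horizon. The deconfinement transition, previously located numerically, occurs exactly at $N_h=3g_sM^2/4\pi$.
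\end{abstract}

\section{Introduction}

The matter produced at RHIC and the LHC behaves as a strongly coupled fluid, and heavy quarks are among its best probes. A single heavy quark measures the friction of the medium, while a bound pair measures its ability to screen color. Neither quantity can be computed perturbatively at the temperatures reached in experiment.

Gauge/gravity duality \cite{Mal} reduces both to the mechanics of a string near a black hole. Running couplings and confinement are realized by the cascading theories of \cite{KT,KS}, to which flavors were added in \cite{O}. Mia, Dasgupta, Gale and Jeon \cite{FEP,jpsi,MDGJ} proposed a UV completion using anti-branes with world-volume flux. They found a drag coefficient that falls logarithmically with momentum. They also showed that a linear quark potential, which in their backgrounds survives outside a cold black hole, disappears above some temperature. These results use a prescribed blackening factor, with a warp factor that is either truncated or chosen by hand. Later work on the backreaction has been perturbative \cite{MCDFV}.

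More is known without flavors. The black hole was constructed at high temperature in \cite{GHKT}, and the drag in that limit was computed in \cite{CG}. At general temperature the solution and its first order transition were found numerically \cite{ABK}, and the high temperature series was taken to fourth order in \cite{B}. There are also formulas for general five-dimensional metrics \cite{KSS,GKMN,GS}, but these do not say which metrics can occur in string theory.

The goal of this paper is to extract the physics directly from the ten-dimensional field equations. We obtain the drag bound (\ref{dragbound}) and the melting results (\ref{barrier}), (\ref{dmax}) for general backgrounds. For the unflavored cascade we obtain the exact formulas (\ref{eos}), (\ref{exactdrag}) and (\ref{Nc}).

Several of our tools are borrowed. The use of the maximum principle for the warp factor goes back to \cite{MN,GKP}, and related arguments constrain the sign of the horizon charge \cite{BBD,BDJVV}. The change of variables (\ref{Psi}) is a Harrison transformation \cite{Har}. Such transformations were used to generate conifold solutions from five-brane seeds in \cite{MM}, and at finite temperature in \cite{CNP}. Comparing two solutions by their distance in field space is the idea behind Mazur's uniqueness theorem \cite{Maz}. What we add is that this distance, taken in a Lorentzian field space, controls the fluxes, the branes and the dilaton simultaneously.

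\section{Gauge theory and the dual geometry}

At low energies the theory of \cite{MDGJ} has gauge group $SU(N+M)\times SU(N)$ and $N_f$ flavors. At high energies its coupling approaches a constant. We will not need the details of the completion. We write the Einstein frame metric and the five-form as
\begin{equation}
ds^2=e^{2A}\left(-n^2dt^2+d\vec x^{\,2}\right)+g_{mn}dy^mdy^n,\qquad
F_5=(1+*)\,d\alpha\wedge dt\wedge d^3x .
\end{equation}
All fields may depend on all six coordinates of the connected internal space $Y$. In the notation of \cite{MDGJ}, $n^2=g$ and $e^{-4A}=h$. The string frame metric is $e^{\phi/2}ds^2$, the D3 tension is $T_3=1/((2\pi)^3\alpha'^2g_s)$, and $\kappa_{10}^2=8\pi G_{10}$. We define
\begin{equation}
\xi=\log n,\qquad V=e^{4A}n,\qquad \Phi_\pm=V\pm\alpha,\qquad G=e^{2A+\phi/2}.
\end{equation}
Our assumptions are the following.
\begin{enumerate}
\item[(i)] The fields solve two-derivative type IIB supergravity, with $F_1$, $F_3$, $H_3$ along $Y$. The sources are smooth densities of spacetime-filling D3, D5 and D7-branes and their anti-branes. They may carry any magnetic world-volume flux and may be arbitrarily narrow.
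\item[(ii)] The boundary of $Y$ is a compact, connected, non-degenerate horizon $n=0$, and $n>0$ elsewhere. The fields are smooth on the Euclidean manifold $\hat Y$ formed from $Y$ and the thermal circle. Regularity of $F_5$ gives $\alpha=\mu+O(n^2)$ with $\mu$ constant.
\item[(iii)] At infinity $n\to1$, $\phi\to0$, and $\Phi_-$ has a finite limit. We set this limit to zero by shifting $\alpha$.
\end{enumerate}
A probe D3-brane has potential energy density $T_3\Phi_-$. Thus
\begin{equation}
\calE=T_3\,\mu
\end{equation}
is the work per unit volume needed to move one D3-brane from the horizon to infinity. The last part of (iii) says that this work is finite.

\subsection{Field equations}

On functions of $y$ the ten-dimensional Laplacian is $\Box=V^{-1}\nabla\cdot V\nabla$. On $\hat Y$ this is a smooth elliptic operator, and the horizon consists of interior points. The Ricci tensor has $R^x{}_x=-\Box A$ and $R^t{}_t=-\Box(A+\xi)$.

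Let $\hat H=e^{-\phi/2}H_3$ and $\hat F=e^{\phi/2}*_6F_3$, with $|\hat H|^2=\hat H_{mnp}\hat H^{mnp}/3!$. Consider a D$p$-brane whose gauge invariant flux has skew eigenvalues ${\cal F}_i=e^{\phi/2}\tan\theta_i$, $i=1,\dots,(p-3)/2$. Its energy density is $E\propto\prod_i(e^\phi+{\cal F}_i^2)^{1/2}$. With $C=\sum_i\cos^2\theta_i$, varying the DBI action gives $T^\mu{}_\nu=-E\delta^\mu_\nu$, $T^m{}_m=-2EC$ and $\partial_\phi E=EC/2$. The Wess--Zumino term gives a D3 charge density $\eta E\prod_i\sin\theta_i$, where $\eta=\pm1$.

For a suitable orientation of $Y$, the external Einstein equations, the five-form Bianchi identity and the dilaton equation are then
\begin{align}
\Box\xi&=0,\label{e1}\\
\Box\log V&=V^{-2}|\nabla\alpha|^2+\tfrac12\big(|\hat H|^2+|\hat F|^2\big)+\kappa_{10}^2\sum E\,(2-C),\label{e2}\\
\nabla\cdot(V^{-1}\nabla\alpha)&=\hat H\cdot\hat F+2\kappa_{10}^2\sum\eta E\prod_i\sin\theta_i,\label{e3}\\
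\Box\phi&=e^{2\phi}|F_1|^2+\tfrac12\big(|\hat F|^2-|\hat H|^2\big)+\kappa_{10}^2\sum EC .\label{e4}
\end{align}
The sums run over the branes. Equations (\ref{e2}) and (\ref{e3}) combine, as in \cite{GKP}, into
\begin{equation}\label{Phi}
\Box\Phi_\pm=\frac{|\nabla\Phi_\pm|^2}{V}+VS_\pm,\qquad
S_\pm=\tfrac12|\hat H\pm\hat F|^2+\kappa_{10}^2\sum E\,c_\pm .
\end{equation}
For $p=3,5,7$ the coefficient $c_\pm$ is $2(1\pm\eta)$, $(1\pm\eta\sin\theta_1)^2$ and $(\sin\theta_1\pm\eta\sin\theta_2)^2$ respectively. Hence $S_\pm\ge0$. Since $|\hat H|^2-|\hat F|^2\le|\hat H+\hat F||\hat H-\hat F|$, we also have
\begin{equation}\label{dil}
\Box\phi\ge-\sqrt{S_+S_-}.
\end{equation}
Finally, the NS flux cancels in the sum of (\ref{e2}) and (\ref{e4}):
\begin{equation}\label{sub}
2\,\Box\log G=V^{-2}|\nabla\alpha|^2+|\hat F|^2+e^{2\phi}|F_1|^2+2\kappa_{10}^2\sum E\ \ge\ 0 .
\end{equation}

\subsection{Comparison with the black D3-brane}\label{comp}

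We will repeatedly use the strong maximum principle. It states that a function with $\Box f+b\cdot\nabla f\ge0$, for locally bounded $b$, has no interior maximum unless it is constant. For instance $\Box n=|\nabla n|^2/n$, so $n<1$ on $Y$.

The near-horizon black D3-brane has $\phi=0$ and
\begin{equation}\label{ref}
V_0=\frac{2\mu n}{1-n^2},\qquad \alpha_0=\mu\,\frac{1+n^2}{1-n^2},\qquad \Phi^0_\pm=V_0\pm\alpha_0 .
\end{equation}
We regard these as functions on $Y$, built from the $n$ and $\mu$ of the solution under study.

\paragraph{New variables.}
Near the horizon $\Phi_-=-\mu+e^{4A}n+O(n^2)$, so $\Phi_-$ is not constant and has no maximum there. By (\ref{Phi}) and (iii), $\Phi_-\le0$ everywhere. It follows that $\mu>0$ and $\Phi_+=2V-\Phi_-\ge0$. We may therefore define
\begin{equation}\label{Psi}
\Psi_+=\frac{\Phi_+-\mu}{\Phi_++\mu},\qquad \Psi_-=\frac{\mu+\Phi_-}{\mu-\Phi_-}.
\end{equation}
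Both are at most 1 and vanish on the horizon. For (\ref{ref}) both equal $n$. Writing $\Psi_\pm=W\pm\beta$, we have
\begin{equation}\label{Wbeta}
W=\frac{2\mu V}{(\mu+\alpha)^2-V^2},\qquad
\beta=\frac{\alpha^2-V^2-\mu^2}{(\mu+\alpha)^2-V^2}.
\end{equation}
The chain rule shows that (\ref{Phi}) keeps its form,
\begin{equation}\label{Psieq}
\Box\Psi_\pm=\frac{|\nabla\Psi_\pm|^2}{W}+W\tilde S_\pm,\qquad
\tilde S_\pm=\left(\frac{\mu-\Phi_-}{\mu+\Phi_+}\right)^{\pm1}S_\pm .
\end{equation}
In particular $\tilde S_+\tilde S_-=S_+S_-$. The sum and difference of (\ref{Psieq}) give
\begin{equation}\label{Weq}
\Box\log\frac Wn=\frac{|\nabla\beta|^2}{W^2}+\frac{\tilde S_++\tilde S_-}{2},\qquad
\Box\beta=\frac{2\nabla W\cdot\nabla\beta}{W}+W\,\frac{\tilde S_+-\tilde S_-}{2}.
\end{equation}

\paragraph{Bounds on the potentials.}
By (\ref{Wbeta}), $W/n$ is smooth and positive on $\hat Y$. Its upper limit at infinity is at most 1, and its logarithm is subharmonic. Hence either $W\equiv n$, or $W/n<1$ on all of $\hat Y$.

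If $W\equiv n$, then (\ref{Weq}) gives $\beta=S_\pm=0$, so $V=V_0$. Equation (\ref{dil}) then gives $\phi\le0$, and the inequality (\ref{main}) below follows.

From now on let $W/n<1$. Away from the horizon, (\ref{Psieq}) gives
\begin{equation}
\Box(\Psi_\pm-n)\ \ge\ \frac{|\nabla\Psi_\pm|^2-|\nabla n|^2}{n}
=\frac{\nabla(\Psi_\pm+n)}{n}\cdot\nabla(\Psi_\pm-n).
\end{equation}
The function $\Psi_\pm-n$ vanishes on the horizon and has non-positive upper limit at infinity. So it is negative in the interior or identically zero. It cannot vanish identically, because (\ref{Psieq}) would then force $W\ge n$ wherever $\nabla n\ne0$. Using also $\Psi_\pm=2W-\Psi_\mp$, we obtain
\begin{equation}\label{order}
-n<\Psi_\pm<n,\qquad\text{and hence}\qquad \Phi_\pm<\Phi_\pm^0,\quad V<V_0 .
\end{equation}

\paragraph{The dilaton.}
Strings feel $e^\phi V$, so we must still control $\phi$. Define $D>0$ by
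\begin{equation}\label{Z}
\cosh D=Z=\frac{n^2+W^2-\beta^2}{2nW},\qquad
Z\pm1=\frac{(n\pm\Psi_+)(n\pm\Psi_-)}{2nW}.
\end{equation}
Since $\beta=O(n^2)$ and $W/n<1$, $D$ extends to a smooth positive function on $\hat Y$.

To compute $\Box D$, give $\mathbb R^3$ the form $\langle X,X\rangle=X_0X_2-X_1^2$, of signature $(+,-,-)$, and set
\begin{equation}
X=\frac{(1,\ \beta,\ \beta^2-W^2)}{W},\qquad \bar X=\frac{(1,\ 0,\ -n^2)}{n}.
\end{equation}
Both vectors have norm $-1$, and $\langle X,\bar X\rangle=-Z$. One also finds $\langle\nabla X,\nabla X\rangle=(|\nabla W|^2-|\nabla\beta|^2)/W^2$. With $\partial_\pm=\partial/\partial\Psi_\pm$, equations (\ref{Psieq}) and (\ref{e1}) become
\begin{equation}\label{Xeq}
\Box X=\langle\nabla X,\nabla X\rangle X+W(\tilde S_+\partial_++\tilde S_-\partial_-)X,\qquad
\Box\bar X=\langle\nabla\bar X,\nabla\bar X\rangle\bar X .
\end{equation}
The vectors $e=(\bar X-ZX)/\sinh D$ and $\bar e=(Z\bar X-X)/\sinh D$ have norm $+1$ and satisfy $\langle e,\bar e\rangle=Z$. They are orthogonal to $X$ and $\bar X$ respectively. Let $m$ be a vector of norm $-1$ orthogonal to both $X$ and $\bar X$. We can then expand
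\begin{equation}
\nabla X=j\,e+k\,m,\qquad \nabla\bar X=\bar j\,\bar e+\bar k\,m ,
\end{equation}
where $j,k,\bar j,\bar k$ are one-forms on $Y$. Differentiating $Z=-\langle X,\bar X\rangle$ once gives $\nabla D=\bar j-j$. Differentiating again and using (\ref{Xeq}) gives
\begin{equation}\label{boxD}
\sinh D\ \Box D=-\left[Z\big(|k|^2+|\bar k|^2\big)-2k\cdot\bar k\right]
+W\big(\tilde S_+\partial_+Z+\tilde S_-\partial_-Z\big).
\end{equation}
The square bracket is non-negative because $Z>1$. From (\ref{Z}) and (\ref{order}),
\begin{equation}
\partial_\pm Z=-\frac{n^2-\Psi_\mp^2}{4nW^2}<0,\qquad
W^2\,\partial_+Z\,\partial_-Z=\tfrac14\sinh^2D .
\end{equation}
The inequality of arithmetic and geometric means now turns (\ref{boxD}) into $\Box D\le-\sqrt{S_+S_-}$. This is exactly what is needed to compensate (\ref{dil}): we get $\Box(\phi-D)\ge0$ on $\hat Y$. Since $\phi\to0$ and $D>0$, we conclude that $\phi\le D$.

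It remains to return to the original variables. The quantity $Z-1$ is a cross ratio and is unchanged by (\ref{Psi}), so
\begin{equation}
Z-1=\frac{(\Phi_+^0-\Phi_+)(\Phi_-^0-\Phi_-)}{2VV_0}
=\frac{(V_0-V)^2-(\alpha_0-\alpha)^2}{2VV_0}\ \le\ \cosh\log\frac{V_0}{V}-1 .
\end{equation}
As $V<V_0$, this means $\phi\le D\le\log(V_0/V)$. We have shown that {\it every solution obeying (i)--(iii) has $\mu>0$ and satisfies, at every point,}
\begin{equation}\label{main}
G^2=e^{\phi+4A}\ \le\ \frac{2\mu}{1-n^2}.
\end{equation}

\subsection{The unflavored cascade}\label{casc}

For $N_f=0$ and no UV cap, the chirally symmetric black hole is that of \cite{GHKT,ABK}. Its internal metric is
\begin{equation}
V^{-1/2}\Big[e^{10\chi}du^2+e^{2\chi}\Big(e^{-8\omega}e_\psi^2+e^{2\omega}\sum_{i=1,2}(e_{\theta_i}^2+e_{\phi_i}^2)\Big)\Big],\qquad \xi=-4au,
\end{equation}
with $a>0$ constant. There is a constant RR flux $P\propto M$ and a running five-form flux $K(u)$. Our $V,\chi,\omega$ are the $e^{4z},y,w$ of \cite{GHKT}. Let dots denote $d/d\xi$, and put
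\begin{equation}
\Gamma=\frac{P^2V}{16a^2}\,e^{\phi+4\chi+4\omega},\qquad
\lambda=\frac{2a\dot K}{P^2}\,e^{-\phi-4\chi-4\omega}.
\end{equation}
Then $S_\pm=\Gamma(1\pm\lambda)^2|\nabla\xi|^2$, and equations (3.2)--(3.4) and (3.6) of \cite{GHKT} read
\begin{gather}
\frac{d}{d\xi}(V\lambda)=\frac{KV^2}{4a}=\dot\alpha,\qquad \ddot\phi=\Gamma(1-\lambda^2),\label{k1}\\
10\ddot\chi+\ddot\phi=\frac{e^{8\chi}}{2a^2}\big(6e^{-2\omega}-e^{-12\omega}\big),\qquad
10\ddot\omega-\ddot\phi=\frac{3e^{8\chi}}{4a^2}\big(e^{-2\omega}-e^{-12\omega}\big).\label{k2}
\end{gather}
At infinity $|\xi|e^{4\chi}\to a$, $\omega\to0$, $\lambda\to1$ and $V\to\infty$. The dilaton has the expansion \cite{ABK}
\begin{equation}\label{uv}
e^\phi=1+g_{2,1}\,x\log x+g_{2,0}\,x+\dots,\qquad x=1-n .
\end{equation}

Integrating the first equation of (\ref{k1}) from the horizon gives $V\lambda=\alpha-\mu$, that is, $V(1\pm\lambda)=\Phi_\pm\mp\mu$. Now multiply the second equation by $|\xi|$ and let $\xi\to0$. The result is $g_{2,1}=(P^2/8a)\lim(\Phi_-+\mu)$. This verifies (iii), and in our gauge it gives
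\begin{equation}\label{mug}
\mu=8a\,g_{2,1}/P^2 .
\end{equation}

The relation $V(1\pm\lambda)=\Phi_\pm\mp\mu$ also gives $\tilde S_\pm=2\mu\Gamma\Psi_\pm^2|\nabla\xi|^2/(VW)$. The second equation of (\ref{Weq}) therefore becomes
\begin{equation}
\ddot\beta=\frac{2\dot W}{W}\,\dot\beta+\frac{4\mu\Gamma W}{V}\,\beta .
\end{equation}
The last coefficient is positive, so $\beta$ has no positive maximum and no negative minimum. It vanishes on the horizon, and it vanishes at infinity because $\Psi_\pm\to1$. Hence $\beta\equiv0$, which means $V=2\mu W/(1-W^2)$ and $\lambda=W$.

By (\ref{Weq}) and (\ref{k1}), $\log(W/n)$ and $\phi$ now have the same second derivative $\Gamma(1-W^2)$. Their difference is linear in $\xi$, bounded at the horizon and zero at infinity. So $W=ne^\phi$. Thus {\it at every temperature}
\begin{equation}\label{first}
\alpha^2-V^2=\mu^2,\qquad e^{4A}=\frac{2\mu\,e^\phi}{1-n^2e^{2\phi}},\qquad \lambda=ne^\phi .
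\end{equation}
In \cite{CNP} black holes were built by transforming five-brane seeds. Here the argument runs the other way: the boundary conditions force the standard cascading black hole to have no five-form flux in the variables (\ref{Psi}).

\section{The stress tensor and the trace anomaly}

We now express $\calE$ through the energy density $\varepsilon$, the pressure $p$ and the entropy density $s$ of the cascading plasma.

By (\ref{e1}), the flux of $V\nabla\xi$ through a surface enclosing the horizon is conserved. On the horizon $e^A|\nabla n|=2\pi T$ and $\oint e^{3A}=\kappa_{10}^2s/2\pi$, so this flux equals $\kappa_{10}^2Ts$. The flux of $V^{-1}\nabla\alpha$ equals $2\kappa_{10}^2T_3N_{\rm eff}$, where the effective number of colors $N_{\rm eff}$ is the enclosed D3 Maxwell charge. Taking the ratio,
\begin{equation}
\frac{K}{4a}=\frac{\dot\alpha}{V^2}=\frac{2T_3N_{\rm eff}}{Ts}.
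\end{equation}
The first relation of (\ref{first}) gives $\dot\alpha/V^2=\dot V/(\alpha V)$, which tends to $1/\mu$ at the horizon. Denoting horizon values by a subscript $h$, we find
\begin{equation}\label{smarr}
\mu=\frac{4a}{K_h},\qquad \calE=\frac{Ts}{2N_h}.
\end{equation}
The black D3-brane also has $\alpha^2-V^2=\mu^2$, so there $\calE=Ts/2N$.

The renormalized stress tensor \cite{ABY,ABK} is given, at any temperature, by equation (2.57) of \cite{B}:
\begin{equation}
\frac{p}{Ts}=\frac14-\frac37\,\hat a_{2,0},\qquad \frac{\varepsilon}{Ts}=\frac34+\frac37\,\hat a_{2,0}.
\end{equation}
Here $\hat a_{2,0}=a_{2,0}/a_0$ is a coefficient in the UV expansion of the metric. By equation (3.3) of \cite{ABK} it satisfies $g_{2,1}=\frac67\hat a_{2,0}$. Hence $(\varepsilon-3p)/Ts=2g_{2,1}$, and (\ref{mug}) and (\ref{smarr}) give $2g_{2,1}=P^2/K_h$.

To restore physical units, note that in the UV $dK/d\log r=2P^2$, while $dN_{\rm eff}/d\log r=3g_sM^2/2\pi$ \cite{HKO}. We arrive at
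\begin{equation}\label{eos}
\frac{\varepsilon-3p}{\varepsilon+p}=\frac{P^2}{K_h}=\frac{3g_sM^2}{4\pi N_h},\qquad
\calE=\frac{2\pi}{3g_sM^2}\,(\varepsilon-3p).
\end{equation}
The first of these was known as the leading term at high temperature. It has no corrections when written in terms of the horizon charge. Since $\mu>0$, the trace anomaly is positive for every such black hole.

The published series of \cite{B} provides an independent check. In the expansion parameter $\delta=P^2/K_\star$ used there, Table 1 gives $K_h/K_\star=1+0.62226\,\delta^2-0.42061\,\delta^3+\dots$. Equation (\ref{eos}) then predicts
\begin{equation}
\tfrac{12}{7}\,\hat a_{2,0}=\delta-0.62226\,\delta^3+0.42061\,\delta^4+O(\delta^5).
\end{equation}
Inserting the boundary coefficients of the same table into equation (2.58) of \cite{B} gives the same numbers.

\section{Momentum broadening and drag}

A quark with constant velocity $v$ is described by a trailing string \cite{HKKKY,Gub}. We take $x=vt+\bar x(\zeta)$ and allow an arbitrary path $y^m(\zeta)$ in $Y$. The internal $B$-field does not contribute to the flux of $x$-momentum. This flux is conserved along the string, and equals
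\begin{equation}
F=\frac{1}{2\pi\alpha'}\,\frac{G^2n^2\,|\bar x'|}{\sqrt{G^2n^2\bar x'^2+G\,e^{\phi/2}(n^2-v^2)\,g_{mn}y'^my'^n}} .
\end{equation}
On its way to the horizon the string crosses $n=v$ at some point $y_*$. For a timelike world-sheet, evaluation at that point gives $F=vG(y_*)/2\pi\alpha'$. We now apply (\ref{main}) and use $(2\pi\alpha')^{-2}=2\pi g_sT_3$. With $\gamma=(1-v^2)^{-1/2}$, {\it every trailing string in every background obeying (i)--(iii) satisfies}
\begin{equation}\label{dragbound}
F\ \le\ \gamma v\,\sqrt{4\pi g_s\calE}.
\end{equation}
The black D3-brane gives equality at all $v$, so the bound cannot be improved. For ${\cal N}=4$ Yang--Mills, $\calE=\pi^2NT^4/4$, and the right side is the familiar $\frac\pi2\sqrt{4\pi g_sN}\,T^2\gamma v$.

The spatial string tension $\min G/2\pi\alpha'$ is likewise at most $\sqrt{4\pi g_s\calE}$. By the Einstein relation, the diffusion constant of a slow quark is at least $T/\sqrt{4\pi g_s\calE}$.

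Suppose next that the background is {\it radial}, meaning that it has a symmetry group acting transitively on the five-dimensional slices of $Y$. This allows smeared flavors. Conservation of the flux of $V\nabla\xi$ shows that $\xi$ is a good radial coordinate. By (\ref{sub}), $\log G$ is convex in $\xi$, and its slope vanishes at the horizon. Therefore
\begin{equation}\label{q}
q\equiv1+\frac{d\log G}{d\xi}\ \ge\ 1,\qquad \dot q\ge0 .
\end{equation}
The ratio of the longitudinal and transverse broadening coefficients is $\kappa_L/\kappa_T=q$, evaluated at $n=v$ \cite{GKMN}. The inequality $\kappa_L\ge\kappa_T$ of \cite{GKMN,GS} thus follows from the field equations. Moreover the ratio never decreases with $v$.

For the unflavored cascade, (\ref{first}) and (\ref{eos}) give the force exactly:
\begin{equation}\label{exactdrag}
F=\frac{\pi}{M}\sqrt{\frac{8(\varepsilon-3p)}{3}}\ \frac{v}{\sqrt{e^{-2\phi}-v^2}},\qquad \phi\ \text{evaluated at}\ n=v .
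\end{equation}
The bound (\ref{dragbound}) becomes $F^2\le8\pi^2(\varepsilon-3p)\gamma^2v^2/3M^2$. It is approached at high temperature, where $\phi\to0$ at fixed $v$. As $\gamma\to\infty$ at fixed temperature, (\ref{uv}) gives $F^2\simeq8\pi^2(\varepsilon+p)\gamma^2/(3M^2\log\gamma)$.

We can now examine the drag coefficient $\nu=F/(m\gamma v)$ of a quark of mass $m$ beyond perturbation theory. With $f=v^2$, (\ref{exactdrag}) gives
\begin{equation}
\nu^{-2}\propto1+\frac{e^{-2\phi}-1}{1-f}.
\end{equation}
Since $e^{-2\phi}=1$ at $f=1$, $\nu$ is strictly decreasing if $e^{-2\phi}$ is strictly concave in $f$. We have
\begin{equation}
\frac{d^2e^{-2\phi}}{df^2}=-\frac{e^{-2\phi}}{2f^2}\,Q,\qquad Q=\ddot\phi-2\dot\phi-2\dot\phi^2 ,
\end{equation}
so we must show that $Q>0$.

Define $R_1=e^{2\chi+2\omega-\phi-\xi/2}$ and $R_2=e^{2\chi-8\omega-\phi-\xi/2}$. Both are smooth and positive at the horizon, and both diverge at infinity. Put $\Omega=e^{4\phi+2\xi}R_1^2/16a^2$ and $c=2\mu P^2$. Equations (\ref{k1}), (\ref{k2}) and (\ref{first}) give
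\begin{equation}\label{R}
\ddot\phi=c\,\Omega,\quad
\frac{d^2\log R_2}{d\xi^2}=2\Omega\,(4R_2^2-c),\quad
\frac{d^2\log R_1}{d\xi^2}=\Omega R_2\Big(12R_1-4R_2-\frac{c}{R_2}\Big).
\end{equation}
The function $\ell=\log(4R_2^2/c)$ obeys $\ddot\ell=4c\,\Omega\,(e^\ell-1)$. This has the form $\ddot\ell=U\ell$, with $U>0$ and $U=O(e^{2\xi})$ near the horizon, where $\dot\ell=0$. So $\ell$ is its horizon value times a positive increasing function. As $\ell\to+\infty$, it is positive and increasing. Consequently $4R_2+c/R_2$ is strictly increasing.

Suppose that $\dot R_1<0$ somewhere. Since $\dot R_1$ vanishes at the horizon, there is a point where the first and second derivatives of $\log R_1$ are both negative. Beyond that point the last bracket in (\ref{R}) keeps decreasing, and so does $R_1$. This contradicts $R_1\to\infty$. Hence $\dot R_1\ge0$. By (\ref{R}), $R_1$ is not constant on any interval.

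Finally, $Q$ vanishes at the horizon, and the first equation of (\ref{R}) gives $\dot Q=2\ddot\phi\,\dot R_1/R_1$. Thus $Q>0$. Using also $q=d\log F/d\log v$, we conclude that {\it at every temperature and for all $0<v<1$,}
\begin{equation}
\frac{d\nu}{dv}<0,\qquad 1\le\frac{\kappa_L}{\kappa_T}<\gamma^2 .
\end{equation}
The decrease of $\nu$ found perturbatively in \cite{MDGJ} therefore holds to all orders when $N_f=0$. The ratio $\kappa_L/\kappa_T=\gamma^2$ obtained there is only an upper bound.

\section{Confinement/deconfinement from holography}

A static string stretched along $x$ has local tension $\sigma=nG/2\pi\alpha'$. In a radial background, define $z$ by $dz=e^{-A}dl$, where $l$ is proper radial distance. A string that turns around where $\sigma=\sigma_*$ joins quarks separated by
\begin{equation}\label{d}
d=2\int\frac{dz}{\sqrt{\sigma^2/\sigma_*^2-1}} .
\end{equation}
The integral runs from the turning point to infinity.

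\subsection{Zero temperature}

Here $n=1$. The potential is linear at large $d$ when $\sigma$ has a positive minimum, which acts as a wall \cite{KSS}. The inequality (\ref{sub}) allows such a minimum, and the smooth tip of \cite{KS} is an example. What it forbids is an interior maximum of $G$.

\subsection{Finite temperature}

In \cite{jpsi,MDGJ}, as in the soft wall model of \cite{AZ}, the wall survives outside a sufficiently cold black hole. The condition for linear confinement in \cite{MDGJ} is precisely $d\sigma/dr=0$ at a radius outside the horizon. This requires $G$ to grow toward the horizon.

Let $\Sigma$ be any closed hypersurface enclosing the horizon. The region inside it is compact in $\hat Y$, and $\Sigma$ is its only boundary. By (\ref{sub}), $G$ is nowhere larger inside than its maximum on $\Sigma$. So for $y\in\Sigma$ and any $y'$ inside,
\begin{equation}\label{barrier}
\frac{\sigma(y')}{\sigma(y)}\ \le\ \frac{n(y')}{n(y)}\ \frac{\max_\Sigma G}{G(y)} .
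\end{equation}
This needs neither symmetry nor assumption (iii). It holds equally in Einstein frame, by (\ref{e2}). A barrier between a wall and the horizon is thus limited by the angular variation of the warp factor at the wall.

As an illustration, take the warp factor $h\propto u^4e^{-0.1u^3}$ of \cite{MDGJ}, where $u=1/r$, with the horizon at $u=5$. Then $h^{-1/2}$ is about 60 times larger at the horizon than at its minimum $u^3=40/3$. A solution with this profile along one ray would need $h^{-1/2}$ to vary by at least that factor over the angles.

In a radial background the wall is excluded outright, because (\ref{q}) gives $d\log\sigma/d\xi=q\ge1$. We can also bound the separation. Let $\calA(n)$ be $e^{3A}$ times the volume of the five-dimensional slice. Conservation of the flux of $V\nabla\xi$ gives $dz/dn=\calA/(2\pi T\calA_h)$. If the string turns around at $n_*$, convexity gives
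\begin{equation}
\frac{\sigma^2}{\sigma_*^2}-1\ \ge\ \Big(\frac{n}{n_*}\Big)^{2q_*}-1\ \ge\ \frac{2q_*(n-n_*)}{n_*}.
\end{equation}
For AdS or cascading asymptotics, $\calA$ grows like $(1-n)^{-3/4}$ up to logarithms, and $(1-n)q\to\frac12$. Together with $q\ge1$, this provides positive constants $C_1,C_2$, depending on the solution, such that
\begin{equation}
\calA/\calA_h\le C_1(1-n)^{-4/5},\qquad q\ge C_2/(1-n)\qquad(0<n<1).
\end{equation}
Inserting these bounds into (\ref{d}), we obtain
\begin{equation}\label{dmax}
\pi T\,d\ \le\ \frac{C_1\,B(\frac12,\frac15)}{\sqrt{2C_2}}\ n_*^{1/2}(1-n_*)^{1/5},
\end{equation}
where $B$ is Euler's beta function. The separation is bounded, and it vanishes at both ends of the range of $n_*$.

Thus {\it in every radial black brane obeying (i) and (ii), with AdS or cascading asymptotics, the connected string ceases to exist beyond a finite separation}. In \cite{MDGJ} this was shown above a threshold temperature. For these solutions of the field equations there is no threshold, and a linear potential does not survive even as a metastable branch. Deconfinement is then decided by whether the black hole is the thermodynamically favored geometry.

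\subsection{The transition}

For the unflavored cascade we can settle this question exactly. The confining phase has zero free energy in classical supergravity \cite{ABK}. By (\ref{eos}) and $\varepsilon+p=Ts$, the black hole has free energy density
\begin{equation}
-p=\frac{Ts}{4}\left(\frac{3g_sM^2}{4\pi N_h}-1\right).
\end{equation}
Hence {\it the chirally symmetric black hole is favored over the confining phase if and only if $N_h>N_{\rm crit}$, where}
\begin{equation}\label{Nc}
N_{\rm crit}=\frac{3g_sM^2}{4\pi}.
\end{equation}
Equivalently, the transition is at $K_h=P^2$. This is the transition found numerically at $T=0.6141111(3)\Lambda$ in \cite{ABK,B}. Its position corresponds to $P^2/K_h=1$, outside the range of the high temperature expansion.

\section{Conclusions}

We have shown that the type IIB equations determine much of the heavy quark physics of holographic thermal QCD before they are solved. The drag is bounded at every velocity by that of the black D3-brane with the same binding energy. A confining wall cannot surround a horizon in a radial background. For the unflavored cascade, the warp factor and the drag are algebraic in $n$ and $e^\phi$, and the horizon charge fixes both the trace anomaly relative to $Ts$ and the transition point.

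These results have definite limits. We have not constructed the backreacted UV completion of \cite{MDGJ}; the general bounds apply to any solution satisfying the stated assumptions. Orientifold planes and higher derivative terms can spoil the signs that we used, and we have not treated finite baryon density. For an inhomogeneous internal space, (\ref{barrier}) limits the height of a barrier but does not exclude one. The exact formulas require $N_f=0$ and unbroken chiral symmetry, and they do not give the transition temperature in units of $\Lambda$ in closed form.

It would be interesting to extend (\ref{first}) to the chirally broken black holes of \cite{BKS}, and to compute $\calE$ in terms of the stress tensor when flavors are present. The latter would turn (\ref{dragbound}) into a bound by the equation of state for the full model.

\end{document}
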